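\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
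\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bF}{\breve F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Congruences of parahoric group schemes by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field $F$. A theorem of Ganapathy says that the reduction modulo $\fp_F^m$ of a parahoric group scheme of $G$ depends only on truncated data of level $l\gg m$. We give a short proof by averaging over the inertia group. It involves no birational group laws and no analysis of relative root subgroups, and it yields the theorem of Chai and Yu for tori instead of assuming it. The level $l$ is explicit, depends only on $m$ and the different of a splitting field, and equals $m$ in the tamely ramified case.
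\end{abstract}
\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$, with valuation ring $\fO_F$ and maximal ideal $\fp_F$, and a finite Galois extension $K/F$ with group $\Gamma$. Chai and Yu \cite{CY01} considered the N\'eron--Raynaud model of an $F$-torus $T$ that splits over $K$. They showed that for $l\gg m$ its reduction modulo $\fp_F^m$ can be recovered from the rings $\fO_F/\fp_F^l\subset\fO_K/\fp_F^l\fO_K$ and the lattice $X_*(T)$, taken with their actions of $\Gamma$. Ganapathy extended this to the parahoric group schemes of all connected reductive groups (Theorem 4.5, Propositions 4.10 and 6.2, and Corollary 6.3 of \cite{Gan19}). This article gives a simpler proof of her theorem.

The theorem belongs to the theory of close local fields, in which Deligne \cite{Del84} compared Galois groups and Kazhdan \cite{Kaz86} compared Hecke algebras of split groups. It underlies the extension of Kazhdan's comparison to all reductive groups in \cite{Gan22,Gan26}. The Iwahori case for split groups had been treated by J.-K.~Yu (see Section 3.4.A of \cite{Gan15}). More recently, Aubert and Varma \cite{AV24} characterized the Chai--Yu isomorphism by its effect on points, and Bartling and Ito \cite{BI26} put the parahoric group schemes of unramified groups into families over close fields. The only proof of the general case known to us is that of \cite{Gan19}. It compares the root subgroup schemes case by case, quotes Chai--Yu for the torus, assembles the pieces by the Artin--Weil theorem, and computes the action of Frobenius root by root. The Chai--Yu theorem in turn rests on Elkik's approximation theorem and an analysis of N\'eron's smoothening process.

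Here is what we prove. Let $G$ be a connected reductive $F$-group whose quasi-split inner form splits over $K$. Let $e$ be the ramification index of $K/F$, let $\fp_K^d$ be its different, and put $c=\lfloor d/e\rfloor$. Thus $c=0$ exactly when $K/F$ is tamely ramified. Given $m\geq1$, put
\begin{equation}\label{level}
l=m\quad\text{if } c=0,\qquad\qquad l=m+2c+2\quad\text{if } c>0.
\end{equation}
Suppose that $K'/F'$ is congruent to $K/F$ at level $l$ (Section \ref{data}), and let $G'$ be the $F'$-group corresponding to $G$. Then the standard apartments of $G$ and $G'$ have the same facets, and for each facet $\cF$ there is an isomorphism of group schemes
\[
\cP_\cF\times_{\fO_F}\fO_F/\fp_F^m\;\cong\;\cP'_{\cF}\times_{\fO_{F'}}\fO_{F'}/\fp_{F'}^m
\]
(see Theorem \ref{main}). In \cite{Gan19} it is also assumed that $K/F$ is at most $m$-ramified and, in residue characteristic $2$, that $2$ has valuation at least $2m$ in both fields. We need neither assumption. Under the first one, the level $3m+2$ works for all groups at once.

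The level in \cite{Gan19} is taken from the existence statement of Chai--Yu for a maximal torus. The integer \eqref{level} is such a level, for every torus split by $K$ (Remark \ref{torus}). Some choice is necessary here, since a congruence that suffices for the torus need not extend to the parahoric group scheme (Section \ref{onlevel}). The numerical bound in \cite{CY01} depends on $X_*(T)$, and in the wild case we do not claim that \eqref{level} is always the smaller of the two.

The proof has three steps. Let $\bF$ be the completed maximal unramified extension of $F$, let $E=K\bF$, and let $I=\Gal(E/\bF)$.
\begin{enumerate}[(a),leftmargin=*]
\item Over $E$ the group is split. Modulo $\fp_F^n$, its parahoric group scheme $\cG_x$ embeds in the units of an explicit order, and the congruence can be read off from generators (Proposition \ref{split}).
\item Over $\bF$ the parahoric group scheme is the neutral component of the smooth model $\cQ$ whose integral points are $\cG_x(\fO_E)^I$. Averaging against an element of trace $1$ moves an almost fixed point to a nearby fixed point (Lemma \ref{average}), which lets us carry points from one field to the other. Averaging a path shows that two fixed points that are close in $\cG_x$ are close in $\cQ$ (Lemma \ref{path}). Yoneda's lemma then gives the isomorphism (Theorem \ref{qs}).
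\item The construction commutes with the Galois actions, including those twisted by an inner cocycle, so it descends to $F$.
\end{enumerate}

Several of the ideas are borrowed. Comparing a model with the Galois fixed points in a Weil restriction is the starting point of \cite{CY01}; for tame extensions it goes back to Edixhoven \cite{Edi92}, and it is familiar for parahoric group schemes (see for instance \cite{PR22}). Step (a) follows the construction of models from lattices in representations in \cite{BT84}. Lemma \ref{average} combines Newton's method with the additive Hilbert 90, in the manner of Tate and Sen \cite{Sen80}, and takes the place of Elkik's theorem. Our isomorphism is characterized on points much as in \cite{AV24}. The description of inner forms is that of \cite{Gan19}, which follows \cite{DR09}.

\section{Some recollections}

A local field will mean a complete discretely valued field with perfect residue field. As in \cite{Gan19}, inner forms are transferred by means of a Frobenius element, and for that purpose alone the residue field is taken to be finite.

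Let $\pi$ be a uniformizer of $F$ and $\omega$ the valuation with $\omega(\pi)=1$. Write $F_{un}$ for the maximal unramified extension, $\fO=\fO_{\bF}$, and $k$ for the algebraically closed residue field of $\fO$. For a scheme, algebra or module $X$ over $\fO_F$, let $X^{(j)}$ be its reduction modulo $\pi^j$. Objects over $F'$ carry a prime. Throughout, $m$, $c$ and $l$ are as in \eqref{level}, and
\[
n=m\quad\text{if }c=0,\qquad\qquad n=l-1=m+2c+1\quad\text{if }c>0.
\]

\subsection{Congruence data}\label{data}
Following \cite{CY01}, a \emph{congruence datum of level $l$} for $K/F$ consists of a Galois extension of local fields $K'/F'$, an identification of its Galois group with $\Gamma$, and a $\Gamma$-equivariant ring isomorphism
\[
\psi:\fO_K^{(l)}\longrightarrow\fO_{K'}^{(l)}\qquad\text{with}\qquad \psi(\fO_F^{(l)})=\fO_{F'}^{(l)}.
\]
A datum of higher level reduces to one of level $l$, and Deligne's theory provides one whenever $F'$ is close enough to $F$ (Section 3.4 of \cite{Del84}, Section 9 of \cite{CY01}). We fix such a datum.

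The group $\Sigma=\Gal(KF_{un}/F)$ acts on $E$, and $I$ is its inertia subgroup. An element of $\Sigma$ is an element of $\Gamma$ together with a compatible automorphism of $k$, and $\fO_E^{(l)}$ is the strict henselization of $\fO_K^{(l)}$. So after choosing an isomorphism $k\cong k'$ compatible with $\psi$, we have $\Sigma=\Sigma'$, and $\psi$ extends to a $\Sigma$-equivariant isomorphism $\fO_E^{(l)}\to\fO_{E'}^{(l)}$ taking $\fO^{(l)}$ onto $\fO'^{(l)}$. We identify these rings, and their quotients, by $\psi$.

By Chapter III, Proposition 7 of \cite{Ser79},
\begin{equation}\label{trace}
\tr_{E/\bF}(\fO_E)=\pi^c\fO .
\end{equation}
Since $l>c$ and $\psi$ commutes with traces, $K'/F'$ has the same invariant $c$. It also has the same $e=|I|$.

\subsection{Smooth schemes}
Call an $\fO$-algebra $R$ \emph{admissible} if it is flat and $\pi$-adically complete and $R/\pi R$ is smooth over $k$. Then each $R^{(j)}$ is smooth over $\fO^{(j)}$, and the $\pi$-adic completion $R\langle s\rangle$ of $R[s]$ is admissible. We use three standard facts.
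\begin{enumerate}[(S1),leftmargin=*]
\item Every smooth $\fO^{(j)}$-algebra has the form $R^{(j)}$ with $R$ admissible (Expos\'e III, Section 6 of \cite{SGA1}). If $\cY$ is smooth and affine over $\fO$, then $\cY(R)\to\cY(R^{(j)})$ is onto.
\item On a smooth affine $\fO^{(j)}$-scheme, a function that vanishes at all $\fO^{(j)}$-points is zero. Hence morphisms from such a scheme to an affine one, and smooth closed subschemes of an affine $\fO^{(j)}$-scheme, are determined by $\fO^{(j)}$-points.
\item Let $R$ be smooth or admissible over $\fO$, and let $\cY$ be affine over $\fO$. A point of $\cY(R[1/\pi])$ lies in $\cY(R)$ if its image under every $\fO$-homomorphism $R\to\fO$ lies in $\cY(\fO)$.
\end{enumerate}
For (S2), write a non-zero function as $\pi^if$ with $i<j$ and $f\not\equiv0\bmod\pi$, and lift a $k$-point at which $f$ does not vanish. For (S3), apply (S2) to the numerators of the coordinates (compare Section 1.7 of \cite{BT84}). These facts also hold over $\fO_E$.

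\subsection{Parahoric group schemes}\label{BT}
Let $G_0$ be a pinned split reductive $\bbZ$-group with maximal torus $T_0$, Weyl group $W$, roots $\Phi$, root homomorphisms $u_\alpha$ over $\bbZ$, and Lie algebra $\mathfrak t\oplus\bigoplus\mathfrak g_\alpha$. Let $\Gamma$ act on $G_0$ by pinned automorphisms. Descent along $K/F$ and $K'/F'$ gives quasi-split groups $G_q$ and $G_q'$, and every quasi-split $F$-group split by $K$ is of this form. The group $\Sigma$ acts semilinearly on $G_{0,E}=G_{q,E}$.

Put $E_r=\{y\in E\mid\omega(y)\geq r\}$ for $r\in\bbR$. The apartment of $T_0$ in the reduced building over $E$ is $\tilde\cA=\Hom(\bbZ\Phi,\bbR)$, with origin given by the pinning. We take the following from Bruhat--Tits theory (Sections 4.2, 4.6 and 5.1 of \cite{BT84}; see also Chapters 8 and 9 of \cite{KP23}).
\begin{enumerate}[(B1),leftmargin=*]
\item For $x\in\tilde\cA$, the parahoric group scheme $\cG_x$ is a smooth affine $\fO_E$-model of $G_{0,E}$ with connected fibers. It contains $T_{0,\fO_E}$, its Lie algebra is $(\mathfrak t\otimes\fO_E)\oplus\bigoplus_\alpha(\mathfrak g_\alpha\otimes E_{-\alpha(x)})$, and $\cG_x(\fO_E)$ is generated by $T_0(\fO_E)$ and the groups $u_\alpha(E_{-\alpha(x)})$.
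\item The building of $G_q$ over $\bF$ embeds equivariantly in the building over $E$, and $\cA=\tilde\cA^I$ is one of its apartments. For $x\in\cA$, the parahoric $\fO$-group scheme $\cP_x$ is the neutral component of a smooth affine model $\hat\cP_x$ whose group of $\fO$-points is the largest bounded subgroup of $G_q(\bF)$ fixing $x$. The group $\cP_x(\fO)$ is generated by a bounded subgroup of $T_0(E)^I$ and by certain products of elements of the groups $u_\alpha(E_{-\alpha(x)})$.
\item The number of walls of $\cA$ through $x$ is the number of positive roots of the maximal reductive quotient of $\cP_x^{(1)}$.
\item Let $G$ be an $F$-form of $G_{q,\bF}$ for which $\Gal(F_{un}/F)$ preserves $\cA$ and one of its alcoves. The fixed points in $\cA$ form an apartment of $G$ over $F$, whose facets are the fixed sets of the stable facets of $\cA$. If $\cF$ is such a facet and $x\in\cF$, the parahoric $\fO_F$-group scheme $\cP_\cF$ of $G$ satisfies $\cP_\cF\times_{\fO_F}\fO=\cP_x$.
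\end{enumerate}
By (B2) we have $\cP_x(\fO)\subset\cG_x(\fO_E)^I\subset\hat\cP_x(\fO)$ for $x\in\cA$. Delete from $\hat\cP_x$ those components of the special fiber that the middle group does not meet. This is a dilatation, so the result is still affine. It is a smooth model $\cQ_x$ of $G_{q,\bF}$ with
\begin{equation}\label{Qx}
\cQ_x(\fO)=\cG_x(\fO_E)^I,\qquad \cQ_x^0=\cP_x .
\end{equation}
The affine spaces $\tilde\cA$ and $\cA$ are the same for $F$ and $F'$.

\section{Split groups over close local fields}

We first match the fractional ideals of $E$ and $E'$.

\begin{lemma}\label{unif}
There are uniformizers $\varpi$ of $K$ and $\varpi'$ of $K'$ such that $\psi(\varpi)=\varpi'$ and $\psi(\gamma\varpi/\varpi)=\gamma\varpi'/\varpi'$ in $\fO_{K'}^{(n)}$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
If $e=1$, take matching uniformizers of $F$ and $F'$. Otherwise take any $\varpi$, and let $\varpi'$ lift $\psi(\varpi)\in\fO_{K'}^{(l)}$. The cocycle $z_\gamma=\psi(\gamma\varpi/\varpi)(\gamma\varpi'/\varpi')^{-1}$ satisfies $\varpi'z_\gamma=\varpi'$ in $\fO_{K'}^{(l)}$. So it takes values in $1+J$, where $J=\fp_{K'}^{el-1}/\fp_{K'}^{el}$. If $c>0$, then $J$ maps to zero in $\fO_{K'}^{(n)}$ and we are done. If $c=0$, then $\fO_{K'}$ has an element of trace $1$, so $H^1(\Gamma,1+J)\cong H^1(\Gamma,J)=0$. Write $z_\gamma=\gamma y/y$ with $y\in1+J$, and multiply $\varpi'$ by a lift of $y$.
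\end{proof}

If $E_r=\varpi^j\fO_E$, the rule $\varpi^jy\mapsto\varpi'^j\psi(y)$ defines an isomorphism
\begin{equation}\label{ideals}
E_r/\pi^nE_r\;\cong\;E'_r/\pi'^nE'_r .
\end{equation}
By the lemma, these isomorphisms respect the products $E_{r_1}\times E_{r_2}\to E_{r_1+r_2}$, the action of $\Sigma$, and the bijections $\varpi:E_r\to E_{r+1/e}$.

By a \emph{standard automorphism} $\theta$ of $G_{0,E}$ we mean a word in the following semilinear automorphisms:
\begin{equation}\label{standard}
\gamma\in\Sigma;\qquad \Ad(\nu),\ \ \nu\in N_{G_0}(T_0)(\bbZ);\qquad \Ad(\lambda(\varpi)),\ \ \lambda\in X_*(T_0^{ad}).
\end{equation}
The same word with $\varpi'$ in place of $\varpi$ defines an automorphism $\theta'$ of $G_{0,E'}$. Both act on $\tilde\cA$ by the same affine map. Since $\theta$ carries $\cG_x(\fO_E)$ onto $\cG_{\theta x}(\fO_E)$, it extends by (S3) to a semilinear isomorphism $\cG_x\to\cG_{\theta x}$.

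\begin{proposition}\label{split}
There are isomorphisms $\beta_x:\cG_x^{(n)}\to\cG_x'^{(n)}$ of group schemes over $\fO_E^{(n)}$, for $x\in\tilde\cA$, such that $\beta_{\theta x}\circ\theta=\theta'\circ\beta_x$ for every standard automorphism $\theta$.
\end{proposition}
\begin{proof}
Choose a representation of $G_0\rtimes\Gamma$ on a free $\bbZ$-module $V$ of finite rank such that $G_0\to\GL(V)$ is a closed immersion; one can induce such a representation from $G_0$. Let $M_\chi\subset\End(V)$ be the $\chi$-weight space for conjugation by $T_0$, and put
\[
\fM_x=\bigoplus_{\chi\in\bbZ\Phi}M_\chi\otimes E_{-\chi(x)}\;\subset\;\End(V)\otimes E .
\]
This is a finite free $\fO_E$-algebra. We have
\begin{equation}\label{gens}
T_0(\fO_E)\subset M_0\otimes\fO_E,\qquad u_\alpha(y)=\sum_{j\geq0}X_{\alpha,j}\otimes y^j\quad\text{with }X_{\alpha,j}\in M_{j\alpha}.
\end{equation}
So by (B1) and (S3) the representation extends to a homomorphism $\rho$ from $\cG_x$ to the group scheme of units of $\fM_x$.

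We claim that $\rho^{(n)}$ is a closed immersion. By Nakayama's lemma it is enough to show that $\rho$ has trivial kernel on the special fiber. The submodules $\mathfrak t\subset M_0$ and $\mathfrak g_\alpha\subset M_\alpha$ are direct summands, so $\Lie\cG_x$ is a direct summand of $\fM_x$. The kernel is therefore \'etale. Being normal in a connected group, it is central. The centralizer of $T_{0,k}$ in the special fiber is smooth and connected with Lie algebra $\mathfrak t\otimes k$, so it equals $T_{0,k}$. As $T_{0,k}$ acts faithfully on $V\otimes k$, the claim follows.

Now \eqref{ideals} identifies the algebras $\fM_x^{(n)}$ and $\fM_x'^{(n)}$. By \eqref{gens}, the generators of $\cG_x(\fO_E)$ and of $\cG'_x(\fO_{E'})$ have the same images in this algebra. Thus $\cG_x^{(n)}$ and $\cG_x'^{(n)}$ are smooth closed subgroups of its unit group with the same $\fO_E^{(n)}$-points. They coincide by (S2), and this defines $\beta_x$.

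Each automorphism in \eqref{standard} is induced by a map $\fM_x\to\fM_{\theta x}$. These maps are, respectively, $\gamma\otimes\gamma$, conjugation by $\nu$, and multiplication by $\varpi^{\langle\chi,\lambda\rangle}$ on the summand of index $\chi$. All three are compatible with \eqref{ideals}.
\end{proof}

\section{Congruences of parahoric group schemes; descent from $E$ to $\bF$}

A standard automorphism $\theta$ that normalizes $I$ preserves $\cA$ and descends to $G_{q,\bF}$. By \eqref{Qx} and (S3) it induces semilinear isomorphisms $\cQ_x\to\cQ_{\theta x}$ and $\cP_x\to\cP_{\theta x}$.

\begin{theorem}\label{qs}
The congruence datum induces isomorphisms $p_x:\cP_x^{(m)}\to\cP_x'^{(m)}$ of group schemes over $\fO^{(m)}$, for $x\in\cA$. If $\theta$ is a standard automorphism such that $\theta$ and $\theta'$ normalize $I$, then $p_{\theta x}\circ\theta=\theta'\circ p_x$.
\end{theorem}

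We prove two lemmas, each involving only one of the fields, and deduce the theorem in Section \ref{proofqs}.

\subsection{Averaging over inertia}
Fix $x\in\cA$, and write $\cQ=\cQ_x$ and $\cH=\Res_{\fO_E/\fO}\cG_x$. Then $\cH$ is a smooth affine $\fO$-group scheme on which $I$ acts by automorphisms, and the fixed point scheme $\cH^I$ has generic fiber $G_{q,\bF}$. By \eqref{Qx} and (S3), the identity of this generic fiber extends to a homomorphism $\iota:\cQ\to\cH^I$, and $\iota$ identifies
\begin{equation}\label{neron}
\cQ(R)=\cH(R)^I\qquad\text{for every admissible }R.
\end{equation}

The Lie algebra $\fh=\Lie\cH=\Lie\cG_x$ is an $\fO_E$-module with a semilinear action of $I$. Put $\fh_R=\fh\otimes_\fO R$. Choose formal coordinates on $\cH$ along the identity section, that is, an isomorphism $\eps$ of formal schemes from the completion of $\fh$ at $0$ to that of $\cH$ at $1$, with $\eps(0)=1$ and with derivative the identity. For $R$ admissible and $j\geq1$, it gives a bijection from $\pi^j\fh_R$ to the kernel of $\cH(R)\to\cH(R^{(j)})$. This bijection is natural in $R$, and both it and its inverse preserve congruences modulo powers of $\pi$. In these coordinates the group law and the action of $I$ are power series over $\fO$. Keeping only their linear terms gives
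\begin{equation}\label{linear}
\eps(X)\eps(Y)\equiv\eps(X+Y),\qquad\gamma(\eps(X))\equiv\eps(\gamma X)\pmod{\pi^{2j}}
\end{equation}
for $X,Y\in\pi^j\fh_R$ and $\gamma\in I$.

\begin{lemma}\label{average}
Let $R$ be admissible, and let $g\in\cH(R)$ be fixed by $I$ modulo $\pi^j$, where $j>2c$. Then there is $\av(g)\in\cH(R)^I$ with $\av(g)\equiv g\bmod\pi^{j-c}$. The map $\av$ is natural in $R$, and $\av(g)=g$ if $g$ is fixed by $I$.
\end{lemma}
\begin{proof}
Using \eqref{trace}, fix $\xi\in\pi^{-c}\fO_E$ of trace $1$. Write $g^{-1}\gamma(g)=\eps(Z_\gamma)$ with $Z_\gamma\in\pi^j\fh_R$, and put
\[
Y=\sum_{\gamma\in I}\gamma(\xi)Z_\gamma\in\pi^{j-c}\fh_R,\qquad g_1=g\,\eps(Y).
\]
The cocycle relation and \eqref{linear} give $Z_{\delta\gamma}\equiv Z_\delta+\delta Z_\gamma\bmod\pi^{2j}$ for $\delta,\gamma\in I$. Hence
\[
\delta Y\equiv\sum_{\gamma\in I}\delta\gamma(\xi)\,(Z_{\delta\gamma}-Z_\delta)=Y-Z_\delta\pmod{\pi^{2j-c}},
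\]
and so
\[
g_1^{-1}\delta(g_1)=\eps(Y)^{-1}\eps(Z_\delta)\,\delta(\eps(Y))\equiv\eps(-Y+Z_\delta+\delta Y)\equiv1\pmod{\pi^{2j-2c}}.
\]
Since $2j-2c>j$, the point $g_1$ is fixed modulo $\pi^{j+1}$. Also $g_1\equiv g\bmod\pi^{j-c}$. Iterating $g\mapsto g_1$ thus gives a sequence that converges to a fixed point $\av(g)\equiv g\bmod\pi^{j-c}$. The step $g\mapsto g_1$ does not depend on $j$, is natural in $R$, and does not move fixed points.
\end{proof}

\begin{lemma}\label{path}
Let $R$ be admissible and let $q\in\cQ(R)$. If $\iota(q)$ is trivial in $\cH(R^{(n-c)})$, then $q$ is trivial in $\cQ(R^{(m)})$.
\end{lemma}
\begin{proof}
If $c=0$, then $n=m$ and $|I|$ is invertible in $\fO$. The fixed point scheme of a finite group of invertible order acting on a smooth affine scheme is smooth (Proposition 3.4 of \cite{Edi92}). So $\cQ=\cH^I$ by (S3), and $\iota$ is a closed immersion.

If $c>0$, then $n-c=m+c+1$, so $\iota(q)=\eps(\pi^mX)$ with $X\in\pi^{c+1}\fh_R$. As $\iota(q)$ is fixed, \eqref{linear} gives $\pi^m\gamma X\equiv\pi^mX\bmod\pi^{2m+2c+2}$ for $\gamma\in I$. In particular $\gamma X\equiv X\bmod\pi^{2c+2}$. By \eqref{linear} again, the path $\eps(sX)\in\cH(R\langle s\rangle)$ is fixed modulo $\pi^{2c+2}$. Lemma \ref{average} and \eqref{neron} give a point
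\[
q(s)=\av(\eps(sX))\in\cQ(R\langle s\rangle).
\]
By naturality $q(0)=1$ and $q(\pi^m)=q$. The evaluations at $s=0$ and $s=\pi^m$ agree modulo $\pi^m$, so $q$ is trivial in $\cQ(R^{(m)})$.
\end{proof}

\subsection{Proof of Theorem \ref{qs}}\label{proofqs}
Weil restriction commutes with base change, so $\beta_x$ gives an $I$-equivariant identification $\cH^{(n)}=\cH'^{(n)}$. Let $B$ be a smooth $\fO^{(n)}$-algebra. Call $q\in\cQ(B)$ and $q'\in\cQ'(B)$ \emph{partners} if
\[
\iota(q)\equiv\iota'(q')\pmod{\pi^{n-c}}.
\]
The pairs of partners form a subgroup of $\cQ(B)\times\cQ'(B)$, functorial in $B$.

By (S1) we may write $B=R'^{(n)}$ with $R'$ admissible over $\fO'$. Every $q$ has a partner: lift $\iota(q)\in\cH'(B)^I$ to $\cH'(R')$, and apply Lemma \ref{average} with $j=n$, followed by \eqref{neron}. A partner of $1$ is trivial modulo $\pi^m$: lift it to $\cQ'(R')$ and apply Lemma \ref{path}. Sending $q$ to the reduction of any of its partners therefore defines a homomorphism $\cQ(B)\to\cQ'(B^{(m)})$, natural in $B$.

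Take for $B$ the affine ring of $\cQ^{(n)}$. The image of the universal point is a morphism $p:\cQ^{(m)}\to\cQ'^{(m)}$, and naturality gives
\begin{equation}\label{char}
p(q\bmod\pi^m)=q'\bmod\pi^m\qquad\text{for all }B\text{ and all partners }q,q'.
\end{equation}
Applying \eqref{char} over the affine ring of $(\cQ\times\cQ)^{(n)}$ shows that $p$ is a homomorphism. Exchanging $F$ and $F'$ gives a morphism in the other direction. It is inverse to $p$, by \eqref{char} for the two universal points and the symmetry of partnership. Let $p_x$ be the restriction of $p$ to the neutral components.

Finally, let $\theta$ be as in the theorem and take $B=\fO^{(n)}$. If $q$ and $q'$ are partners at $x$, then $\theta q$ and $\theta'q'$ are partners at $\theta x$, by Proposition \ref{split}. By \eqref{char}, the morphisms $\theta'^{-1}\circ p_{\theta x}\circ\theta$ and $p_x$ agree on $\fO^{(m)}$-points. They are equal by (S2).\qed

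\begin{corollary}\label{facets}
The groups $G_{q,\bF}$ and $G'_{q,\bF'}$ define the same facets in $\cA$.
\end{corollary}
\begin{proof}
Let $N(x)$ be the number of walls through $x$. A point near $x$ lies only on walls through $x$, and it lies on all of them exactly when it belongs to the facet of $x$. So the facets are the connected components of the level sets of $N$. By (B3) and Theorem \ref{qs}, $N=N'$.
\end{proof}

\begin{remark}\label{torus}
If $G_q$ is a torus, then $\cQ$ is its N\'eron--Raynaud model, and the isomorphism $p$ proves the theorem of Chai--Yu at the level \eqref{level}. In general, let $T\subset G_q$ be the torus obtained from $T_0$ and let $\cT\subset\cP_x$ be its connected N\'eron model. Partners for $T$ are partners for $G_q$, so by \eqref{char} the isomorphism $p_x$ extends the isomorphism $\cT^{(m)}\cong\cT'^{(m)}$.
\end{remark}

\subsection{On the level}\label{onlevel}
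This subsection is not used in the sequel. In terms of the upper numbering, $d/e=\int_{-1}^\infty(1-|\Gamma^v|^{-1})\,dv$ (Chapter IV of \cite{Ser79}). If $K/F$ is at most $m$-ramified, that is, if $\Gamma^m=1$, it follows that $c\leq m$ and $l\leq3m+2$.

The isomorphism constructed in \cite{Gan19} also extends the one for $\cT$. The following example shows that such an extension can require a higher level than $\cT$ does. Let $m\geq2$ and $F=F'=\overline{\mathbb F}_2(\!(\pi)\!)$, and define $K=F(t)$ and $K'=F(t')$ by
\[
t^2+\pi t+\pi=0,\qquad t'^2+(\pi+\pi^m)t'+\pi=0 .
\]
These extensions are at most $m$-ramified, and $t\mapsto t'$ is a congruence datum $\psi$ of level $m$. Let $G_q$ be the quasi-split unitary group in four variables. Then $\cT=(\Res_{\fO_K/\fO}\mathbb G_m)^2$, so $\psi$ identifies $\cT^{(m)}$ with $\cT'^{(m)}$.

The Siegel Levi subgroup $\GL_2(K)$ acts on the unipotent radical, the space of Hermitian matrices, by $X\mapsto gX\,{}^t\bar g$. Let $x$ be the point at which the three relative roots of this radical take the value $-1/2$. Then $\cP_x(\fO)$ contains $g_u=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ exactly for $u\in\fO_K$. The part of $\Lie\cP_x$ in the radical consists of the matrices $\left(\begin{smallmatrix}\pi y_1&tz\\ \overline{tz}&\pi y_2\end{smallmatrix}\right)$ with $y_i\in\fO$ and $z\in\fO_K$. As $t\bar t=\pi$,
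\[
g_u\cdot(y_1,z,y_2)=\big(y_1+\pi^{-1}\tr(\bar utz)+u\bar uy_2,\ z+\bar tuy_2,\ y_2\big).
\]

Suppose that an isomorphism $\cP_x^{(m)}\to\cP_x'^{(m)}$ extends the identification of the tori. It preserves the root subgroup schemes, which are determined by the action of the split part of $\cT$, so it sends $g_1$ to some $g_u$. Its derivative commutes with $\cT$, so it has the form $(y_1,z,y_2)\mapsto(w_1y_1,w\psi(z),w_2y_2)$ with units $w_1,w,w_2$. Comparing the actions of $g_1$ and $g_u$ on $(0,0,1)$ and $(0,1,0)$ gives, modulo $\pi^m$,
\[
w_1=u\bar uw_2,\qquad t'w=t'uw_2,\qquad w_1=\pi^{-1}\tr(\bar ut'w).
\]
The map $\pi^{-1}\tr$ takes $\fO_{K'}$ into $\fO$, so we may substitute the second equation in the third. This gives $w_1=w_1(1+\pi^{m-1})$ in $\fO^{(m)}$, a contradiction.

\section{Inner forms over close local fields}\label{inner}

In this section the residue field of $F$ is finite, and $\sigma\in\Sigma$ is a lift of Frobenius. We recall which $F'$-group is attached to an inner form of $G_q$. Write $\pi_1=X_*(T_0^{ad})/X_*(T_0^{sc})$. By Kottwitz (\cite{Kot85}; Proposition 13.1 of \cite{Kot14}) there are natural bijections
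\begin{equation}\label{kottwitz}
H^1(F,G_q^{ad})\;\cong\;\{\text{basic $\sigma$-conjugacy classes in }G_q^{ad}(\bF)\}\;\cong\;(\pi_1)_\Sigma .
\end{equation}
The inner form given by a basic element $b$ is the $F$-form of $G_{q,\bF}$ with Frobenius $\Ad(b)\circ\sigma$. The last term of \eqref{kottwitz} is the same for $F$ and $F'$. By definition, inner forms $G$ of $G_q$ and $G'$ of $G'_q$ \emph{correspond} if they have the same class in it (Section 5 of \cite{Gan19}).

Let $C\subset\cA$ be the alcove that meets the dominant chamber and has the origin in its closure. It is stable under $\Sigma$. Its stabilizer in the Iwahori--Weyl group $X_*(T_0^{ad})_I\rtimes W^I$ of $G_q^{ad}(\bF)$ maps isomorphically onto $(\pi_1)_I$ (see \cite{HR08}). So each class in $(\pi_1)_\Sigma$ comes from an element $(\lambda,w)$ of this stabilizer. Lift $\lambda$ to $X_*(T_0^{ad})$. Let $\dot w\in N_{G_0}(T_0)(\bbZ)$ be the Tits representative of $w$; it is fixed by $I$, because $I$ fixes $w$ and preserves the pinning. Then $(\lambda,w)$ is represented over the two fields by
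\[
b=\Big(\prod_{\gamma\in I}\gamma(\lambda(\varpi))\Big)\dot w\in G_q^{ad}(\bF),\qquad
b'=\Big(\prod_{\gamma\in I}\gamma(\lambda(\varpi'))\Big)\dot w\in G_q'^{\,ad}(\bF').
\]
Since $\Ad(\gamma(\lambda(\varpi)))=\gamma\circ\Ad(\lambda(\varpi))\circ\gamma^{-1}$, the map $\sigma_*=\Ad(b)\circ\sigma$ is a standard automorphism, and $\sigma_*'=\Ad(b')\circ\sigma$. Both normalize $I$, as $b$ and $b'$ are fixed by $I$.

The common action of $\sigma_*$ and $\sigma'_*$ on $\cA$ preserves $C$ and so has a fixed point. Hence $b$ and $b'$ have trivial Newton point, and they are basic. Their class in $(\pi_1)_\Sigma$ is that of $\lambda$. Thus every pair of corresponding inner forms $G,G'$ is obtained by giving $G_{q,\bF}$ and $G'_{q,\bF'}$ the Frobenius maps $\sigma_*$ and $\sigma'_*$.

\section{Congruences of parahoric group schemes; descent from $\bF$ to $F$}

Let $(G,G')$ be either the pair $(G_q,G_q')$, over any perfect residue field, or a pair of corresponding inner forms presented as in Section \ref{inner}. In both cases $\Gal(F_{un}/F)$ acts on $\cA$ in the same way for $G$ and $G'$, and it preserves the dominant alcove at the origin. By (B4) and Corollary \ref{facets}, the fixed points form an apartment for both $G$ and $G'$, with the same facets. Every facet of the building of $G$ is $G(F)$-conjugate to one of these.

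\begin{theorem}\label{main}
Let $m\geq1$, let $l$ be as in \eqref{level}, and let a congruence datum $\psi$ of level at least $l$ be given. Let $G$ and $G'$ be as above, let $\cF$ be a facet of their common apartment, and let $x\in\cF$. Then $p_x$ is $\Gal(F_{un}/F)$-equivariant and descends to an isomorphism of group schemes
\[
\cP_\cF\times_{\fO_F}\fO_F/\fp_F^m\;\xrightarrow{\ \cong\ }\;\cP'_\cF\times_{\fO_{F'}}\fO_{F'}/\fp_{F'}^m
\]
over $\psi$. In particular, the groups $\cP_\cF(\fO_F/\fp_F^m)$ and $\cP'_\cF(\fO_{F'}/\fp_{F'}^m)$ are isomorphic.
\end{theorem}
\begin{proof}
Apply Theorem \ref{qs} with $\theta\in\Sigma$ in the quasi-split case, and with $\theta=\sigma_*$ for an inner form. As $\theta x=x$, the isomorphism $p_x$ is equivariant. The Hopf algebra of $\cP_\cF^{(m)}$ is flat, hence free, over the Artinian local ring $\fO_F^{(m)}$, which is the ring of Galois invariants of $\fO^{(m)}$. By (B4), this Hopf algebra is therefore the ring of invariants in the Hopf algebra of $\cP_x^{(m)}$. The same holds over $F'$, so $p_x$ restricts to the required isomorphism.
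\end{proof}

\end{document}
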